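\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\cD{{\mathcal D}}
\def\cC{{\mathcal C}}
\def\map{\mathrm{map}}
\def\ad{\operatorname{ad}}
\def\ord{\operatorname{ord}}
\def\Tor{\operatorname{Tor}}
\def\End{\operatorname{End}}

\begin{document}

\title[The Hierarchy of BV-Exact Spaces]{Derivations of Minimal Models
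and the Hierarchy of BV-Exact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a simply connected space with free loop space $LX$. The
reduced $S^1$-equivariant rational cohomology of $LX$ is a torsion
module over $\Q[u]$, and $X$ is called $r$-BV-exact if $u^r$ annihilates
it. Kuribayashi, Naito, Wakatsuki and Yamaguchi introduced these
conditions. They asked whether the conditions are all distinct, whether
every space satisfies one of them, and whether the first implies the
existence of positive weights. We answer the three questions by letting
derivations of the minimal model of $X$ act on the model of $LX$. For
each $r>1$ there is a closed elliptic manifold that is $r$-BV-exact and
not $(r-1)$-BV-exact. Every space with finite-dimensional rational
homotopy is $r$-BV-exact for some $r$, but there is a space of finite
type that is $r$-BV-exact for no $r$. Finally, there is a closed
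$1$-BV-exact manifold without positive weights.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a simply connected space with rational homology of finite
type, and let $LX=\map(S^1,X)$ be its free loop space. The circle acts by
rotating loops, so the rational equivariant cohomology $H^*_{S^1}(LX)$ is
an algebra over $H^*(BS^1)=\Q[u]$. Write $\widetilde H^*_{S^1}(LX)$ for
the cokernel of $\Q[u]\to H^*_{S^1}(LX)$. By a theorem of Goodwillie
\cite{Go}, each element of this module is killed by some power of $u$. We
are concerned with whether one power will do for all elements, and with
how large it must be. Define the \emph{order} of $X$ to be
\[
\ord(X)=\inf\{\,r\geq 0 \mid u^r\cdot\widetilde H^*_{S^1}(LX)=0\,\}
\in\{0,1,2,\dots,\infty\}.
\]

This invariant comes from string topology. Kuribayashi, Naito, Wakatsuki
and Yamaguchi \cite{KNWY} call $X$ \emph{BV-exact} if the
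Batalin--Vilkovisky operator on the reduced cohomology of $LX$ has kernel
equal to its image. They show that the string bracket of a BV-exact
manifold is determined by the loop product and the BV operator. To treat
other spaces they introduce weaker conditions, called
\emph{$r$-BV-exactness}, the case $r=1$ being BV-exactness. They prove
that $X$ is $r$-BV-exact if and only if the cobar-type Eilenberg--Moore
spectral sequence converging to $H^*_{S^1}(LX)$ collapses at $E_{r+1}$,
and also if and only if $\ord(X)\leq r$. We use the last characterization
throughout. They further prove that a space with positive weights is
BV-exact, and they find an elliptic space that is not BV-exact. The
following problems are posed in \cite[Sec.~1.1]{KNWY}.
\begin{enumerate}
\item[(P1)] Must a BV-exact space admit positive weights?
\item[(P2)] Given $r>1$, does there exist a space that is $r$-BV-exact
but not $(r-1)$-BV-exact?
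\item[(P3)] Is every space $r$-BV-exact for some finite $r$?
\end{enumerate}

We settle all three. The answer to (P1) is no and the answer to (P2) is
yes, in both cases with closed elliptic manifolds as examples. The answer
to (P3) is no in general, but it is yes for every space with
finite-dimensional rational homotopy, and so for every elliptic space.
Our counterexample to (P3) is infinite-dimensional. We do not decide
whether a rationally hyperbolic finite complex can have infinite order.

The two general results occupy Sections~\ref{sec:loop}
and~\ref{sec:holonomic}. In \secref{sec:loop} we let a derivation of the
minimal model of $X$ act on the model of $LX$. A fibration over an odd
sphere is described by a single derivation, and this derivation untwists
the equivariant loop model at the cost of one power of $u$. The outcome
is \thmref{thm:step}: if the fibration is onto on rational homotopy
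groups, then the order of the total space exceeds that of the fibre by at
most one. In \secref{sec:holonomic} we apply the same untwisting to the
differential of the minimal model itself. There is then no visible bound
on the powers of $u$ that are lost, but holonomic modules over a Weyl
algebra provide one. This gives the finiteness result,
\thmref{thm:finite}.

\secref{sec:examples} contains the examples. In \thmref{thm:large} we
construct spaces of arbitrarily large order whose rational homotopy lies
in odd degrees. Such a space can be taken apart one odd sphere at a time,
and by \thmref{thm:step} no value of the order is skipped along the way.
This solves (P2) (\thmref{thm:P2}). The counterexamples to (P3) and (P1)
are Theorems~\ref{thm:P3} and~\ref{thm:P1}. The arguments from cyclic
homology that are needed for \thmref{thm:large} are collected in an
appendix.

Three bodies of earlier work lie behind these results. The first relates
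derivations to function spaces, and goes back to Sullivan \cite{Su}.
Lupton and Smith \cite{LS} identify the rational homotopy groups of
$\map(X,Y;f)$, together with the evaluation map, in terms of derivations
of minimal models. They do so by writing the model of a map
$S^n\times X\to Y$ as the model of $f$ plus the class of the sphere times
a derivation. That description resembles the differential in
\thmref{thm:step}. F\'elix and Thomas \cite{FT} connected such
derivations with the free loop space, and the resulting Cartan calculus
is developed in \cite{KNWY2}.

The second is the Cartan homotopy formula in cyclic homology, due in
various forms to Goodwillie \cite{Go} and Getzler \cite{Ge}. It is the
reason why weights force $u$ to act trivially, as shown by
Vigu\'e-Poirrier \cite{VP} for formal spaces and in \cite{KNWY} for
spaces with positive weights. Lemmas~\ref{lem:weights}
and~\ref{lem:gauge} are instances of this formula, and we claim no
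novelty for them. Our use of holonomic modules follows the way in which
$b$-functions are used to control restriction in \cite{Ka,OT}. Apart from
spaces with positive weights, we know of no earlier class of spaces for
which the order was shown to be finite, and of no space for which it was
shown to exceed two.

The third concerns spaces that are not simply connected. Burghelea's
computation of the cyclic homology of group rings \cite{Bu} shows that
$u$ can act there through an Euler class, whose powers need not vanish.
We begin with a space over a torus that behaves similarly. To move its
behaviour to a simply connected space we use excision in a range of
degrees, in the spirit of \cite{CQ}, followed by the trace map of
Loday--Quillen and Tsygan \cite{LQ,Ts}.

We close with conventions. Homology and cohomology have rational
coefficients unless others are indicated. We follow \cite{FHT} for
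rational homotopy theory and \cite{Lo} for cyclic homology. A
\emph{minimal algebra} is a minimal Sullivan algebra $(\Lambda V,d)$ with
$V$ of finite type and concentrated in degrees at least $2$. The order of
a space depends only on its minimal model, so we also write
$\ord(\Lambda V)$. A minimal algebra has \emph{positive weights}
\cite{BD} if its generators can be chosen homogeneous of positive degree
for a second multiplicative grading that $d$ preserves. A derivation of
degree $p$ \emph{raises} degrees by $p$, so the derivations of \cite{LS}
have negative degree here. Brackets of operators are graded commutators.

\section{Derivations and the Loop Model}\label{sec:loop}

Let $(\Lambda V,d)$ be the minimal model of $X$. Put
$\cL=\Lambda(V\oplus\overline V)$, where $|\bar v|=|v|-1$, and let $s$ be
the derivation of $\cL$ with $sv=\bar v$ and $s\bar v=0$. A derivation
$\theta$ of $\Lambda V$ determines two derivations of $\cL$, the
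\emph{contraction} $i_\theta$ and the \emph{Lie derivative} $L_\theta$,
by
\[
i_\theta v=0,\qquad i_\theta\bar v=\theta v,\qquad
L_\theta v=\theta v,\qquad L_\theta\bar v=(-1)^{|\theta|}s\theta v .
\]
Evaluation on generators gives the Cartan relations
\begin{equation}\label{eq:cartan}
[i_\theta,s]=L_\theta,\qquad [L_\eta,i_\theta]=i_{[\eta,\theta]} .
\end{equation}
By \cite{VS,VB}, the DG algebra $(\cL,L_d)$ is a model of $LX$, and
\[
\cE=(\cL[u],D),\qquad D=L_d+us,
\]
is a model of the Borel construction $(LX)_{hS^1}$ over $\Q[u]$. Thus
$\widetilde H^*_{S^1}(LX)$ is the cohomology of the direct summand
$\widetilde\cE=\cL^+[u]$. A retract of $X$ contributes a direct summand
to this module, so its order is at most $\ord(X)$.

Our main result in this section compares the order of the total space of
a fibration over an odd sphere with the order of its fibre.

\begin{theorem}\label{thm:step}
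Let $(\Lambda(z)\otimes\Lambda V',d)$ be a minimal algebra in which $z$
is a cocycle of odd degree, and let $(\Lambda V',d')$ be its quotient by
the ideal generated by $z$. Then
\[
\ord\bigl(\Lambda(z)\otimes\Lambda V'\bigr)\leq\ord(\Lambda V')+1 .
\]
If $d=1\otimes d'$, then the left-hand side equals
$\max\{1,\ord(\Lambda V')\}$.
\end{theorem}

\begin{remark}
Such an algebra models a fibration $F\to X\to S^{2q+1}$ that is onto on
rational homotopy groups. Its differential has the form $d=d'+z\theta$,
where $\theta$ is a derivation of $\Lambda V'$ of degree $-2q$ that
commutes with $d'$. For $F$ finite, the identification of \cite{LS}
takes $\theta$ to the class of the clutching map in
$\pi_{2q}(\map(F,F;1))\otimes\Q$. Minimality says that
$\theta(V')\subseteq\Lambda^+V'$, that is, that this class lies in the
kernel of evaluation.
\end{remark}

Before the proof, we record the consequence that will be used for (P2).

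\begin{corollary}\label{cor:values}
Let $\Lambda V$ be a minimal algebra with $V$ finite-dimensional and
concentrated in odd degrees. Then $\ord(\Lambda V)\leq\dim V$. Every
integer $r$ with $1\leq r\leq\ord(\Lambda V)$ is the order of a minimal
algebra of the same kind, obtained from $\Lambda V$ by setting some
generators equal to zero.
\end{corollary}

\begin{proof}
Choose a basis $z_1,\dots,z_\ell$ of $V$ in order of non-decreasing
degree, and put $A_j=\Lambda V/(z_1,\dots,z_j)$. Each $A_j$ is minimal,
and $z_{j+1}$ is a cocycle in $A_j$. So $\ord(A_j)\leq\ord(A_{j+1})+1$,
while $\ord(A_\ell)=0$. The bound follows. If $j$ is the largest index
with $\ord(A_j)\geq r$, then $\ord(A_j)=r$.
\end{proof}

The proof of \thmref{thm:step} rests on three lemmas.

\begin{lemma}\label{lem:weights}
Let $W$ be a derivation of $\Lambda V$ of degree $0$ that commutes with
$d$. Suppose that $V$ has a basis of eigenvectors of $W$ with
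non-negative eigenvalues, and let $V_0$ be the kernel of $W$ in $V$. Then
$\Lambda V_0$ is a minimal subalgebra, and
$\ord(\Lambda V)\leq\max\{1,\ord(\Lambda V_0)\}$.
\end{lemma}

\begin{proof}
The kernel of $W$ in $\Lambda V$ is $\Lambda V_0$, which is therefore
stable under $d$. The complex $\widetilde\cE$ is the direct sum of the
eigenspaces of $L_W$, and the kernel of $L_W$ is the corresponding
complex for $\Lambda V_0$. By \eqref{eq:cartan} we have $[D,i_W]=uL_W$.
So $u$ acts as zero on the cohomology of every other eigenspace.
\end{proof}

In particular, an algebra with positive weights has order at most $1$.

\begin{lemma}\label{lem:gauge}
Let $d^0$ and $d=d^0+\kappa$ be two differentials on $\Lambda V$, and
suppose that $\kappa^2=0$. Put $D^0=L_{d^0}+us$. Then
$[i_\kappa,D^0]=uL_\kappa$ and $[i_\kappa,L_\kappa]=0$. Consequently
\[
\exp\bigl(\ad(u^{-1}i_\kappa)\bigr)(D^0)=D .
\]
\end{lemma}

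\begin{proof}
We have $[\kappa,\kappa]=0$, and then $d^2=0$ gives $[d^0,\kappa]=0$.
Both identities now follow from \eqref{eq:cartan}. The exponential series
therefore stops at $D^0+L_\kappa=D$.
\end{proof}

\begin{lemma}\label{lem:homotopy}
If $\ord(\Lambda V)\leq r$, then there is a $\Q[u]$-linear map
$h\colon\widetilde\cE\to\widetilde\cE$ of degree $2r-1$ with $Dh+hD=u^r$.
\end{lemma}

\begin{proof}
The boundaries form a graded submodule of a free $\Q[u]$-module, so they
form a free module. Hence $\widetilde\cE=Z\oplus C$ over $\Q[u]$, where
$Z$ is the module of cocycles and $D$ maps $C$ isomorphically onto the
boundaries. Set $h=0$ on $C$. For $c\in Z$, let $h(c)$ be the element of
$C$ whose differential is $u^rc$.
\end{proof}

\begin{proof}[Proof of \thmref{thm:step}]
We may suppose that $r=\ord(\Lambda V')$ is finite. (If it is infinite
and $d=1\otimes d'$, the last assertion holds because $\Lambda V'$ is a
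retract.) Write $d=d^0+\kappa$, where $d^0=1\otimes d'$ and
$\kappa=z\theta$. Here $\theta$ is a derivation of $\Lambda V'$ with
values in $\Lambda^+V'$, extended by $\theta z=0$. Since $z^2=0$, we have
$\kappa^2=0$.

Let $\widetilde\cE'$ be the reduced complex of $\Lambda V'$. As a
$\Q[u]$-module,
\[
\widetilde\cE=\Lambda^+(z,\bar z)[u]\oplus\cN,\qquad
\cN=\Lambda(z,\bar z)\otimes\widetilde\cE' .
\]
Because $\theta$ takes values in $\Lambda^+V'$, both summands are stable
under $D$, $D^0$ and $i_\kappa$. The first is the reduced complex of an
odd sphere. Its cohomology is non-zero, and is killed by $u$ by
\lemref{lem:weights}.

Choose $h$ for $\widetilde\cE'$ as in \lemref{lem:homotopy}, and extend
it to $\cN$ as $1\otimes h$. Then $[D^0,h]=u^r$ on $\cN$. If $\kappa=0$,
this shows that the order is at most $\max\{1,r\}$. Equality holds since
both factors are retracts.

In general $i_\kappa=z\,i_\theta$, and both $i_\theta$ and $h$ commute
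with multiplication by $z$, up to sign. Hence
\[
i_\kappa^2=0,\qquad i_\kappa\,h\,i_\kappa=0 .
\]
Thus $g=\exp(u^{-1}i_\kappa)=1+u^{-1}i_\kappa$ is an automorphism of
$\cN[u^{-1}]$, and $gD^0g^{-1}=D$ by \lemref{lem:gauge}. The operator
\[
h_1=u\,ghg^{-1}=uh+i_\kappa h-h\,i_\kappa
\]
involves no negative power of $u$, so it preserves $\cN$. It satisfies
$[D,h_1]=u\,g[D^0,h]g^{-1}=u^{r+1}$. Therefore $u^{r+1}$ kills $H(\cN)$.
\end{proof}

\section{Derivations and Holonomic Modules}\label{sec:holonomic}

For a generator of even degree there is no analogue of the relation
$z^2=0$, and the preceding argument breaks down. Nevertheless the order
remains finite.

\begin{theorem}\label{thm:finite}
Let $X$ be a simply connected space with $\pi_*(X)\otimes\Q$
finite-dimensional. Then $X$ is $r$-BV-exact for some $r$.
\end{theorem}

We need a second grading on $\cE$. Give $V$, $\overline V$ and $u$
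\emph{Hodge degree} $0$, $1$ and $-1$, respectively. The differential $D$
preserves Hodge degree.

\begin{lemma}\label{lem:low}
The cohomology of $\widetilde\cE$ vanishes in Hodge degrees $\leq0$.
Hence $u^k$ kills every class of Hodge degree at most $k$, for $k\geq0$.
\end{lemma}

\begin{proof}
Fix a Hodge degree $k\leq0$. That part of $\widetilde\cE$ is
$\bigoplus_{j\geq0}u^{j-k}\cL^{+,j}$, where $\cL^{+,j}$ is the part of
$\cL^+$ of Hodge degree $j$. Filter it by the sum of the degree and the
Hodge degree of the factor in $\cL^+$. The filtration is finite in each
degree, it is raised by $L_d$, and the associated graded complex is
$(\cL^+,s)$. If $N$ is the derivation that is the identity on $V$, then
$[i_N,s]=L_N$ is multiplication by word length. So $(\cL^+,s)$ is
acyclic.
\end{proof}

It remains to bound the torsion in large Hodge degrees. We use the
following facts about the Weyl algebra $\cW$ in $\ell$ variables over
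$\Q$ \cite[Ch.~1]{Bj}. The algebras $\cW$ and $\cW[u]$ are Noetherian,
and the growth of a finitely generated module over either is given by a
Hilbert polynomial. The degree of that polynomial is the
Gelfand--Kirillov dimension, which we call the \emph{dimension} of the
module. A finitely generated $\cW$-module of dimension at most $\ell$ is
\emph{holonomic}, and the endomorphisms of a holonomic module form a
finite-dimensional algebra over $\Q$.

\begin{proof}[Proof of \thmref{thm:finite}]
Let $\ell=\dim V$. Exactly one of $v$ and $\bar v$ has even degree. So
$\cL=\Gamma\otimes\cO$, where $\Gamma$ is a finite-dimensional exterior
algebra and $\cO$ is a polynomial algebra in $\ell$ variables. These
variables are the even generators $x$ of $V$, and the elements $\bar y$
for the odd generators $y$ of $V$. Let $\cW$ be the Weyl algebra of
$\cO$, and put $\cD=\End(\Gamma)\otimes\cW$. This is the algebra of
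operators on $\cL$ generated by multiplications and partial derivatives.
It contains every derivation of $\cL$, and it is graded by degree and by
Hodge degree.

Let $\cC$ be $\cD[u]$, with differential given by left multiplication by
$D$. It is a DG right $\cD[u]$-module, and it is free of finite rank as a
graded right $\cW[u]$-module. Its homology $H$ is therefore finitely
generated over $\cW[u]$. Let $T\subseteq H$ be the $u$-torsion submodule,
choose $a$ with $u^aT=0$, and put
\[
H'=H/T,\qquad \overline H=H'/uH' .
\]

We first show that $\overline H$ is holonomic. The operator
$i_d=\sum_v(dv)\,\partial_{\bar v}$ lies in the graded commutative
subalgebra of $\cD$ generated by the $v$ and the $\partial_{\bar v}$. The
derivation $\ad(i_d)$ kills this subalgebra, and sends the remaining
generators $\bar v$ and $\partial_v$ into it. So $\ad(i_d)$ is locally
nilpotent, and $\varphi=\exp(\ad(u^{-1}i_d))$ is an automorphism of
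$\cD[u^{\pm1}]$. \lemref{lem:gauge}, with $d^0=0$ and $\kappa=d$, gives
$\varphi(us)=D$. Hence $H[u^{-1}]$ is the twist by $\varphi$ of the
homology of $\cD[u^{\pm1}]$ under left multiplication by $us$. Now
$s=\sum_v\bar v\,\partial_v$. So $\cD$, with left multiplication by $s$,
is a finite direct sum of copies of the Koszul complex of the commuting
regular sequence formed by the $\partial_x$ and the $\bar y$. Its
homology is a finite sum of copies of
\[
\cW\Big/\Bigl(\sum\partial_x\cW+\sum\bar y\,\cW\Bigr),
\]
which has dimension $\ell$. Twisting by an automorphism does not change
Gelfand--Kirillov dimension. Thus $H[u^{-1}]$ has dimension at most
$\ell+1$ over $\cD[u^{\pm1}]$, and $H'\subseteq H[u^{-1}]$ has dimension
at most $\ell+1$ over $\cW[u]$. Since $u$ is injective on $H'$, the
quotient $\overline H$ has dimension at most $\ell$.

Next, put $\vartheta=\sum_y\bar y\,\partial_{\bar y}\in\cW$. If $w\in\cW$
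has Hodge degree $k$, then $[\vartheta,w]=kw$. It follows that every
Hodge-graded right $\cW$-module $M$ has a natural $\cW$-linear
endomorphism
\[
\epsilon(c)=c\,\vartheta+kc\qquad\text{($c$ of Hodge degree $k$).}
\]
On $M\otimes_\cW\cO$ it induces multiplication by the Hodge degree.
Applying this to a graded free resolution of $M$, we see that the same is
true on $\Tor^\cW_*(M,\cO)$. Since $\overline H$ is holonomic, some
non-zero polynomial $b$ satisfies $b(\epsilon)=0$ on $\overline H$.
Choose $k_0\geq1$ greater than every integer root of $b$. Then
$\Tor^\cW_*(\overline H,\cO)$ vanishes in Hodge degrees $\geq k_0$.

Consider the long exact sequence of
$0\to H'\xrightarrow{u}H'\to\overline H\to0$. It shows that an element of
$\Tor_p^\cW(H',\cO)$ of Hodge degree $k\geq k_0$ is $u$ times an element
of Hodge degree $k+1$. Such an element is therefore divisible by every
power of $u$. But $\Tor_p^\cW(H',\cO)$ is bounded below in ordinary
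degree, because $H'$ has a resolution by finitely generated free bigraded
$\cW[u]$-modules and $\cO[u]$ is non-negatively graded. So
$\Tor_p^\cW(H',\cO)$ vanishes in Hodge degrees $\geq k_0$. Comparing $H$
with $T$ and $H'$, we conclude that
\begin{equation}\label{eq:tor}
u^a\text{ kills every element of }\Tor_*^\cW(H,\cO)
\text{ of Hodge degree}\geq k_0 .
\end{equation}

Finally,
\[
\cC\otimes_\cW\cO=\End(\Gamma)\otimes\cO[u]=\cE\otimes\Gamma^*,
\]
with differential $D\otimes1$. So $\widetilde\cE$ is a direct summand of
$\cC\otimes_\cW\cO$, compatibly with both gradings. The left $\cW$-module
$\cO$ has a Koszul resolution $K_*$ of length $\ell$. As $\cC$ is free
over $\cW$ and this resolution is finite, the map
$\cC\otimes_\cW K_*\to\cC\otimes_\cW\cO$ is a quasi-isomorphism. The
filtration by Koszul degree gives a filtration
\[
0=\Phi_{-1}\subseteq\Phi_0\subseteq\dots\subseteq\Phi_\ell
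=H(\cC\otimes_\cW\cO)
\]
by Hodge-graded $\Q[u]$-submodules, in which $\Phi_p/\Phi_{p-1}$ is a
subquotient of $\Tor_p^\cW(H,\cO)$. By \eqref{eq:tor}, multiplication by
$u^a$ takes an element of $\Phi_p$ of Hodge degree $\geq k_0$ into
$\Phi_{p-1}$. So, for a homogeneous class $c\in H(\widetilde\cE)$, the
class $u^{a(\ell+1)}c$ is zero or has Hodge degree less than $k_0$. By
\lemref{lem:low}, we obtain $\ord(X)\leq a(\ell+1)+k_0$.
\end{proof}

\section{Examples and the Three Problems}\label{sec:examples}

We now show that the order can be large. We use the theorem of Goodwillie
\cite{Go} and Burghelea--Fiedorowicz \cite{BF} that, for a connected
space $Y$, there is a natural isomorphism
\begin{equation}\label{eq:goodwillie}
HC_*\bigl(C_*(\Omega Y)\bigr)\cong H_*^{S^1}(LY).
\end{equation}
Here $C_*(\Omega Y)$ is the chain algebra of the Moore loop space.
Connes' periodicity operator $S$ corresponds to cap product with $u$, up
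to sign.

\begin{theorem}\label{thm:large}
Let $r\geq1$, and let $e\geq2$ be even. There is an $e$-connected space
$X$, with $\pi_*(X)\otimes\Q$ finite-dimensional and concentrated in odd
degrees, such that $\ord(X)>r$.
\end{theorem}

\begin{proof}
Let $T$ be the torus of dimension $n=r(e+2)$. Divide a basis of
$H^1(T;\Z)$ into $r$ blocks of $e+2$ elements, and let
$\gamma\in H^{e+2}(T;\Z)$ be the sum of the products of the blocks. Then
$\gamma^r$ spans $H^n(T)$. Put $K=K(\Z,e+2)$, and let $Y$ be the homotopy
fibre of $\gamma\colon T\to K$. The chain algebra $A=C_*(\Omega Y)$ has
homology
\[
H_*(A)\cong\Q[\Z^n][t],\qquad |t|=e .
\]
The class $t$ is central because $\pi_1(Y)$ acts trivially on
$\pi_{e+1}(Y)$.

We compute the equivariant cohomology of the component $L_0Y$ of
contractible loops. The inclusion of the constant loops $T\to L_0T$ is an
equivariant map and a homotopy equivalence. Hence $(L_0Y)_{hS^1}$ is the
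homotopy pullback of
\[
T\times BS^1\longrightarrow (LK)_{hS^1}\longleftarrow BS^1,
\]
where the right-hand map comes from the constant loop at the basepoint.
The space $(LK)_{hS^1}$ is simply connected, with model
$\Lambda(w,\bar w,u)$ and $Dw=u\bar w$. A relative Sullivan model of the
right-hand map is obtained by adjoining $v$ and $\bar v$, of degrees
$e+1$ and $e$, with $Dv=w+u\bar v$ and $D\bar v=-\bar w$. The left-hand
map factors through the constant loops $K\times BS^1$, so it is modelled
by $w\mapsto\gamma$, $\bar w\mapsto0$, $u\mapsto u$. The pullback
therefore has model \cite[Ch.~20]{Ha}
\[
H^*(T)\otimes\Lambda(u,\bar v,v),\qquad
Dv=\gamma+u\bar v,\quad D\bar v=0 .
\]
Since $\gamma+u\bar v$ is not a zero divisor, we find that
\[
H^*_{S^1}(L_0Y)\cong H^*(T)[u,\bar v]\big/(\gamma+u\bar v).
\]
This is a free $H^*(T)$-module on the elements $u^i$ with $i\geq0$ and
$\bar v^j$ with $j\geq1$.

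Put $k=n+3$ and $m=ek+n$. Let $y\in H_m^{S^1}(L_0Y)$ take the value $1$
on $\gamma^r\bar v^k$, and vanish on the summands generated by all other
basis elements. Then $y$ vanishes on $H^*(T)[u]$, so its image in
$H_m^{S^1}(LT)$ is zero. Also
\[
\langle\bar v^{k+r},\,u^r\cap y\rangle
=\langle(-\gamma)^r\bar v^k,\,y\rangle=\pm1 .
\]
By \eqref{eq:goodwillie}, we may view $y$ as an element of the kernel of
$HC_m(A)\to HC_m(H_0(A))$ with $S^ry\neq0$.

Let $I\subset A$ be the ideal consisting of the cycles of degree $e$ and
all elements of higher degree. By \propref{prop:lift}, the class $y$
comes from $HC_m(I)$. So $S^r$ is non-zero on $HC_*(I)$. The homology of
$I$ is concentrated in the degrees $e,2e,3e,\dots$. Now
\propref{prop:space} provides a space $X$ with $\ord(X)>r$, whose
homotopy is finite-dimensional and concentrated in the degrees
$e+1,2e+1,\dots$.
\end{proof}

To obtain manifolds, we use two standard facts. First, a minimal algebra
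with finitely many generators and finite-dimensional cohomology satisfies
Poincar\'e duality. Its formal dimension is the sum of the degrees of the
odd generators, minus the sum of $|x|-1$ over the even generators $x$
\cite[Secs.~32 and~38]{FHT}. Second, if this dimension is at least $5$
and is not divisible by $4$, then the algebra is the minimal model of a
closed simply connected smooth manifold \cite{Ba}, \cite[Th.~13.2]{Su}.

\begin{theorem}\label{thm:P2}
For every $r>1$ there is a closed simply connected smooth manifold that
is $r$-BV-exact and not $(r-1)$-BV-exact. It may be chosen rationally
elliptic, with rational homotopy only in odd degrees.
\end{theorem}

\begin{proof}
By \thmref{thm:large} and \corref{cor:values}, there is a minimal algebra
of order exactly $r$ with finitely many generators, all of odd degree. It
has at least $r$ generators, so its formal dimension is at least $6$. If
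that dimension is divisible by $4$, tensor with the model of $S^3$. By
the last assertion of \thmref{thm:step}, the order is still $r$. Now
realize the algebra by a manifold.
\end{proof}

In particular, the Eilenberg--Moore spectral sequence of \cite{KNWY} can
collapse for the first time at any prescribed page $E_{r+1}$ with $r>1$.
The next result shows that the hypothesis of \thmref{thm:finite} cannot
be dropped.

\begin{theorem}\label{thm:P3}
There is a simply connected space, with rational homology of finite type,
that is not $r$-BV-exact for any $r$.
\end{theorem}

\begin{proof}
For each $r$, let $X_r$ be the space of \thmref{thm:large} with $e=2r$.
The connectivity of $X_r$ tends to infinity, so $X=\bigvee_rX_r$ has
rational homology of finite type. Each $X_r$ is a retract of $X$. Hence
$\ord(X)>r$ for all $r$.
\end{proof}

For (P1), the point is that \lemref{lem:weights} can be applied twice in
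succession, even when the two gradings do not combine into one. To
prevent them from combining we use a cocycle that is a sum of pure powers
and a class of Massey type, a device that goes back to Arkowitz and
Lupton \cite{AL}.

\begin{theorem}\label{thm:P1}
There is a closed, simply connected, rationally elliptic $78$-manifold
that is BV-exact and does not admit positive weights.
\end{theorem}

\begin{proof}
Let $A$ be the minimal algebra with generators $a_\mu$ of degree $2$,
$b_i$ of degree $3$ and $y_\mu$ of degree $9$, for $0\leq\mu\leq3$ and
$1\leq i\leq3$, and with
\[
da_\mu=0,\qquad db_i=a_0a_i,\qquad dy_\mu=a_\mu^5 .
\]
Since $d(b_jb_k)=a_0(a_jb_k-a_kb_j)$, the element
\[
f=a_0^4+a_1^4+a_2^4+a_3^4+a_1b_2b_3+a_2b_3b_1+a_3b_1b_2
\]
is a cocycle of degree $8$. Put $\Lambda V=A\otimes\Lambda(p,q,q')$,
where $|p|=10$, $|q|=17$, $|q'|=29$, and
\[
dp=0,\qquad dq=fp,\qquad dq'=p^3 .
\]
The even generators are nilpotent cocycles in cohomology, so $\Lambda V$
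is elliptic. Its formal dimension is $(9+36+17+29)-(4+9)=78$. It is
therefore the minimal model of a closed simply connected manifold.

Give $p$, $q$, $q'$ the weights $1$, $1$, $3$, and give $A$ weight $0$.
By \lemref{lem:weights}, $\ord(\Lambda V)\leq\max\{1,\ord(A)\}$. The
algebra $A$ has positive weights, with $a_\mu$, $b_i$, $y_\mu$ of weights
$1$, $2$, $5$. So $\ord(A)\leq1$, and $\Lambda V$ is BV-exact.

Now let $\theta$ be any derivation of $\Lambda V$ of degree $0$ that
commutes with $d$. For degree reasons,
\begin{gather*}
\theta a_\mu=\sum_\nu\xi_{\mu\nu}a_\nu,\qquad
\theta b_i=\sum_j\eta_{ij}b_j,\\
\theta p\in\lambda p+A,\qquad \theta q\in\lambda'q+\alpha p+A,
\end{gather*}
with rational coefficients $\xi_{\mu\nu},\eta_{ij},\lambda,\lambda'$ and
with $\alpha\in A^7$. The coefficient of $a_0a_i$ in
$d\theta b_i=\theta(a_0a_i)$ gives $\eta_{ii}=\xi_{00}+\xi_{ii}$. The
coefficient of $p$ in $d\theta q=\theta(fp)$ gives
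\[
\theta f=cf+d\alpha,\qquad c=\lambda'-\lambda .
\]
The space $A^7$ is spanned by the elements $a_\mu a_\nu b_i$. So
$d\alpha$ is a polynomial in the $a_\mu$ in which every monomial is
divisible by some $a_0a_i$ with $i\geq1$. Comparing coefficients of
$a_\mu^4$, we obtain $4\xi_{\mu\mu}=c$. Comparing coefficients of
$a_1b_2b_3$, we obtain
\[
c=\xi_{11}+\eta_{22}+\eta_{33}=\tfrac54\,c .
\]
Hence $c=0$, and $\theta$ has trace zero on $(\Lambda V)^2$. If
$\Lambda V$ had positive weights, multiplication by the weight would be
such a derivation with positive trace on $(\Lambda V)^2$. This is a
contradiction.
\end{proof}

\begin{remark}
\thmref{thm:finite} covers all elliptic finite complexes, and
\thmref{thm:P2} shows that their orders are unbounded. The proof of
\thmref{thm:finite} depends on the Noetherian property of $\cW$, and so
does not extend to hyperbolic complexes. Whether every simply connected
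finite complex has finite order remains open.
\end{remark}

\appendix

\section{}

Here we prove the two propositions used in \thmref{thm:large}. A
\emph{chain algebra} is a non-negatively graded associative DG algebra
over $\Q$, not necessarily unital. The cyclic homology $HC_*(J)$ of a
chain algebra $J$ is the homology of Connes' complex $C^\lambda(J)$. It
preserves quasi-isomorphisms and filtered colimits, and the operator $S$
is natural for all maps of chain algebras. If $J$ is the augmentation
ideal of a unital algebra $R$, then $HC_*(R)=HC_*(\Q)\oplus HC_*(J)$.

We begin with excision in a range, for an ungraded algebra.

\begin{lemma}\label{lem:range}
Let $P$ be a unital $\Q$-algebra and let $B=P[t]$, graded by $t$-degree.
The map $HC_i(tB)\to HC_i(B)$ is an isomorphism in $t$-degree $j$
whenever $i\leq j-2$.
\end{lemma}

\begin{proof}
Put $R=\Q\oplus tB$. The $R$-bimodule $B/R=P/\Q$ lies in $t$-degree $0$,
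and $tB$ acts on it as zero. We claim that $\Tor_i^R(\Q,\Q)$ and
$\Tor_i^R(B,\Q)$ are concentrated in $t$-degree $i$. For $i=0$ these
groups are $\Q$ and $P$. Next,
\[
\Tor_{i+1}^R(\Q,\Q)\cong\Tor_i^R(tB,\Q),
\]
and $tB$ is the module $B$ with its $t$-degree raised by one. Finally,
for $i\geq1$ the sequence $0\to R\to B\to P/\Q\to0$ embeds
$\Tor_i^R(B,\Q)$ in $(P/\Q)\otimes\Tor_i^R(\Q,\Q)$. The claim follows by
induction.

Call a complex \emph{steep} if its homology in $t$-degree $j$ lies in
homological degrees $\geq j$. Factor the map on Hochschild homology as
\[
HH_*(R,R)\longrightarrow HH_*(R,B)\longrightarrow HH_*(B,B).
\]
The cone of the first map has homology
$(P/\Q)\otimes\Tor_*^R(\Q,\Q)$, so it is steep. The second map is
obtained by applying $-\otimes^{\mathbb L}_{B^e}B$ to the multiplication
$B\otimes_R^{\mathbb L}B\to B$. Let $M$ be the fibre of this
multiplication. As a map of complexes, the multiplication has the section
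$B\otimes_RR\to B\otimes_R^{\mathbb L}B$. Hence the homology of $M$ is
$\Tor_*^R(B,\Q)\otimes(P/\Q)$, and $M$ is steep. Tensor the bar
resolution of $P$ with the two-term bimodule resolution of $\Q[t]$. This
gives a free bimodule resolution of $B$ whose $i$th term is generated in
$t$-degrees at most $i$. So $M\otimes^{\mathbb L}_{B^e}B$ is steep as
well.

It follows that $HH_i(R)\to HH_i(B)$ is an isomorphism in $t$-degree $j$
for $i\leq j-2$. The same holds for cyclic homology, by induction on $i$
in Connes' exact sequence. In positive $t$-degree we have
$HC_*(R)=HC_*(tB)$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $A$ be a unital chain algebra with $H_*(A)\cong\Q[\Z^n][t]$, where
$|t|=e\geq2$ is even. Let $I$ be the ideal consisting of the cycles of
degree $e$ and all elements of higher degree. Put $k=n+3$ and $m=ek+n$.
Then every element of the kernel of $HC_m(A)\to HC_m(H_0(A))$ lies in the
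image of $HC_m(I)$.
\end{proposition}

\begin{proof}
Let $F^jA$ consist of the cycles of degree $ej$ and all elements of
higher degree. This is a multiplicative filtration, with $F^1A=I$.
Sending a cycle of degree $ej$ to its class defines quasi-isomorphisms of
graded chain algebras
\[
\operatorname{gr}A\longrightarrow B=\Q[\Z^n][t],\qquad
\operatorname{gr}I\longrightarrow tB .
\]
The induced filtrations of $C^\lambda(A)$ and $C^\lambda(I)$ are finite
in each degree. Because $e$ is even, the homology in degree $ej+i$ of
their $j$th graded pieces is the $t$-degree $j$ part of $HC_i(B)$ and of
$HC_i(tB)$, respectively. Here $B$ is regarded as an ungraded algebra.

We have $C^\lambda(A)/F^1=C^\lambda(A/I)$, and $A/I\to H_0(A)$ is a
quasi-isomorphism. So an element $y$ of the given kernel comes from
$H_m(F^1C^\lambda(A))$.

The algebra $B$ is smooth of dimension $n+1$, and its de Rham cohomology
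vanishes in positive $t$-degree. So, in positive $t$-degree,
$HC_i(B)=\Omega^i_B/d\Omega_B^{i-1}$ \cite[Sec.~3.4]{Lo}, and this is
zero for $i>n$. The homology of $F^1/F^k$ therefore lies in degrees at
most $e(k-1)+n<m$. Hence $y$ comes from $H_m(F^kC^\lambda(A))$.

Finally, if $j\geq k$ and $ej+i\leq m+1$, then $i\leq n+1\leq j-2$. By
\lemref{lem:range}, the map $F^kC^\lambda(I)\to F^kC^\lambda(A)$ induces
isomorphisms on the homology of all graded pieces in degrees at most
$m+1$. So it is onto on $H_m$.
\end{proof}

The second proposition passes from associative algebras to spaces.

\begin{proposition}\label{prop:space}
Let $I$ be a chain algebra concentrated in positive degrees, and suppose
that $S^r$ is non-zero on $HC_*(I)$. Then there is a simply connected
rational space $X$ such that $\ord(X)>r$, the graded space $\pi_*(X)$ is
finite-dimensional, and $\pi_{i+1}(X)=0$ whenever $H_i(I)=0$.
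\end{proposition}

\begin{proof}
Choose $y\in HC_m(I)$ with $S^ry\neq0$, and an integer $N>m$. Let $L$ be
the matrix algebra $M_N(I)$, regarded as a DG Lie algebra. Write
$\overline UL$ for the augmentation ideal of its enveloping algebra. The
algebra map $\overline UL\to M_N(I)$ and the generalized trace give a
chain map
\[
\tau\colon C^\lambda(\overline UL)\longrightarrow C^\lambda(M_N(I))
\longrightarrow C^\lambda(I),
\]
which commutes with $S$ on homology.

We claim that $y$ is in the image of $\tau$. This is the elementary half
of the theorem of \cite{LQ,Ts}; see \cite[Sec.~10.2]{Lo}. Let $C_*(L)$ be
the reduced Chevalley--Eilenberg complex. Antisymmetrization,
\[
x_0\wedge\dots\wedge x_p\longmapsto
\sum_{\sigma\in\Sigma_p}\pm\,(x_0,x_{\sigma(1)},\dots,x_{\sigma(p)}),
\]
defines a chain map $\alpha\colon C_{*+1}(L)\to C_*^\lambda(\overline UL)$.
The group $GL_N(\Q)$ acts semisimply on $C_*(L)$ by conjugation, and
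$\tau\alpha$ factors through the complex of coinvariants. On words of at
most $N$ letters, define a map from $C^\lambda(I)$ to the coinvariants by
\[
\beta(a_0,\dots,a_p)=E_{01}a_0\wedge E_{12}a_1\wedge\dots\wedge E_{p0}a_p,
\]
where the $E_{ij}$ are matrix units. Permutations of the indices act
trivially on coinvariants, and only cyclically adjacent factors have
non-zero bracket. So $\beta$ is a well-defined chain map. Only the
identity permutation contributes to the trace, so $\tau\alpha\beta$ is
the identity. A cycle representing $y$ involves only words of at most $N$
letters. By semisimplicity, its image under $\beta$ lifts to a cycle of
$C_*(L)$, and this proves the claim.

Choose a free model of $L$. A preimage of $y$ comes from a finitely
generated free DG subalgebra $L_1$ of this model. Working upwards in
degree, attach finitely many generators in each degree to kill the kernel
of the map to $H_*(L)$. We obtain a factorization $L_1\to L_2\to L$, with
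$L_2$ of finite type and $H_*(L_2)\to H_*(L)$ injective. The resulting
class in $HC_m(\overline UL_2)$ maps to $y$, so it is not killed by
$S^r$. Let $L_3$ be the quotient of $L_2$ by all elements of degree
greater than $m+2$ and by the boundaries of degree $m+2$. Then
$\overline UL_2\to\overline UL_3$ is an isomorphism in degrees at most
$m+1$, so $S^r$ is non-zero on $HC_m(\overline UL_3)$. Moreover,
$H_*(L_3)$ is finite-dimensional and embeds, as a graded space, in
$H_*(L)=M_N(H_*(I))$.

Let $X$ be a simply connected rational space with Lie model $L_3$. Then
$\pi_{i+1}(X)\cong H_i(L_3)$, and $C_*(\Omega X)$ is quasi-isomorphic to
$UL_3$ as a chain algebra \cite{Qu}, \cite[Sec.~26]{FHT}. By
\eqref{eq:goodwillie}, $HC_*(\overline UL_3)$ is dual to
$\widetilde H^*_{S^1}(LX)$, with $S$ dual to $\pm u$. Therefore
$\ord(X)>r$.
\end{proof}

\end{document}
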